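\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\pEmb}{\ensuremath{p\textsc{-Emb}}}
\newcommand{\pClique}{\ensuremath{p\textsc{-Clique}}}
\newcommand{\step}[2]{\medskip\noindent\textit{Claim #1.} #2\par\smallskip\noindent}
\newcommand{\stepend}{\hfill$\dashv$\par}

\title{A Local Proof of the Hardness of Embedding Grids and Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Grohe, and Lin showed that it is $\Wone$-hard to decide whether a graph
has a given grid, or a given wall, as a subgraph, where the parameter is the
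size of the grid or wall.

We give a short proof by a direct reduction from the clique problem. A single
argument, which counts neighbors in a ball of the square or hexagonal lattice,
covers grids and walls together.
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $G$ into a graph $P$ is an injective map
$V(G)\to V(P)$ that sends edges to edges. A central question about subgraph
isomorphism is how the choice of the pattern $G$ affects the cost of finding
such a map. It is usually phrased in terms of the following problem, where
$\K$ is a class of graphs.
\begin{center}
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{$\pEmb(\K)$}\\
\textit{Instance:} & A pattern graph $G\in\K$ and a target graph $P$.\\
\textit{Parameter:} & The size of $G$.\\
\textit{Problem:} & Does $G$ embed into $P$?
\end{tabular}}
\end{center}
Bounded treewidth of $\K$ makes the problem fixed-parameter
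tractable~\cite{PV90,AYZ95}, and Grohe~\cite{Gro07} conjectured that it is
$\Wone$-hard in all other cases. Lin~\cite{Lin15} confirmed this for complete
bipartite graphs. Chen, Grohe, and Lin confirmed it for grids and walls, in the
following form.

\begin{theorem}[{\cite[Theorems 1.1 and 5.2]{CGL17}}]\label{thm:main}
Let $\K$ be a recursively enumerable class of graphs that contains
$(s\times t)$-grids with $\min\{s,t\}$ arbitrarily large, or
$(s\times t)$-walls with $\min\{s,t\}$ arbitrarily large. Then $\pEmb(\K)$ is
$\Wone$-hard. In particular, this holds for the class of all grids and for the
class of all walls.
\end{theorem}

Their proof starts from Grohe's theorem on homomorphism problems~\cite{Gro07}
and passes through a colored embedding problem. It removes the colors by means
of frames and rigid skeletons, which force every embedding to project to an
automorphism of the pattern. Establishing rigidity is the technical part. For
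grids it takes a count of $4$-cycles followed by an analysis of corners and
distances. For walls it takes a different argument, based on the $5$-cycles
along the boundary.

\subsection*{Our contribution}

We prove Theorem~\ref{thm:main} using no outside result except the
$\Wone$-hardness of the clique problem. The idea is to repeat the encoding of
the clique instance \emph{periodically}. Then it does not matter where the
pattern lands in the target, and no rigidity is needed. We only look at one
ball in the interior of the pattern. All vertices there have full degree, and
two simple counts of neighbors show that the image of the ball covers a whole
period of the encoding consistently. Grids and walls differ only in the value
of the degree.

Several ingredients come from earlier work. The closest is~\cite{CGL17}, from
which we take the plan of a target graph that projects onto the pattern and has
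just one vertex over certain pattern vertices. In the square lattice, our hubs
are placed like the inner vertices of their frame, and our odd vertices play
the part of their set $D$. Encoding a clique along the rows and columns of a
grid is standard~\cite{GSS01,Gro07,CM14}, and so is the use of partial
assignments that agree along connected sets~\cite{Mar10}. Lifting paths is the
familiar device from covering spaces. What we add is the periodic target and
the local argument of Proposition~\ref{prop:sound}.

\subsection*{Organization of the paper}

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:hubs} records
three facts about the two lattices. Section~\ref{sec:red} contains the
reduction, which Section~\ref{sec:gw} applies to grids and walls. We close with
some remarks in Section~\ref{sec:con}.

\section{Preliminaries}\label{sec:pre}

Graphs are simple and undirected, and $[n]=\{1,\ldots,n\}$. A set of vertices
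is \emph{connected} if it induces a connected subgraph.

We use two infinite graphs with vertex set $\Z^2$. Call $(x,y)$ \emph{even} or
\emph{odd} according to the parity of $x+y$. The \emph{square lattice}
$\Lambda_4$ has all horizontal edges $(x,y)(x+1,y)$ and all vertical edges
$(x,y)(x,y+1)$. The \emph{hexagonal lattice} $\Lambda_3$ has all horizontal
edges, but it has the vertical edge $(x,y)(x,y+1)$ only if $(x,y)$ is even.
Thus $\Lambda_d$ is $d$-regular, and every edge joins an even and an odd
vertex. A \emph{ball of radius $r$} is the subgraph of $\Lambda_d$ induced by
the vertices at distance at most $r$ from some vertex, its \emph{center}.

The \emph{$(s\times t)$-grid} is the subgraph of $\Lambda_4$ induced by
$[s]\times[t]$. For $t\ge2$, the \emph{$(s\times t)$-wall} is obtained as
follows. Take the subgraph of $\Lambda_3$ induced by
$[2s+2]\times\{2,\ldots,t\}$. Add its $s+1$ neighbors in row $1$ and its $s+1$
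neighbors in row $t+1$, along with the vertical edges leading to them. Finally,
join the vertices of each of these two \emph{outer rows} into a path, from left
to right.\footnote{This is the wall of~\cite{CGL17}, with $v_{i,j}=(2i-1,j)$
and $u_{i,j}=(2i,j)$. The edges $v_{s+1,j}u_{s+1,j}$ appear in the figures of
that paper but not in its list of edges. Our proof works with or without them.}
The last step creates $5$-cycles, so a wall is not a subgraph of $\Lambda_3$.

Hardness always refers to fpt-reductions. Such a reduction maps an instance of
size $n$ with parameter $k$, in time $g(k)\cdot n^{O(1)}$, to an equivalent
instance with parameter at most $g(k)$, for some computable $g$. The problem
$\pClique$ asks whether a graph $H$ has a clique of $k$ vertices, and its
parameter is $k$.

\begin{theorem}[Downey and Fellows~\cite{DF95}]\label{thm:clique}
$\pClique$ is $\Wone$-hard.
\end{theorem}

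\section{Hubs and Blocks}\label{sec:hubs}

In this section and the next, $(d,q)$ is either $(4,2)$ or $(3,3)$. We write
$\Lambda$ for $\Lambda_d$, and $N(v)$ for the set of neighbors of $v$ in
$\Lambda$.

\begin{definition}
A \emph{hub} is an even vertex $(x,y)$ such that $q$ divides $x$. For
$a,b\in\Z$, the \emph{block} $Q_{a,b}$ is the set of non-hubs in the rectangle
$\{qa,\ldots,qa+q-1\}\times\{2b,2b+1\}$.
\end{definition}

The blocks partition the non-hubs, as shown in Figure~\ref{fig:hubs}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.6]
\foreach \q/\w/\s in {2/5/0,3/8/8}{
 \begin{scope}[xshift=\s cm]
  \foreach \a in {0,1,2}{\foreach \b in {0,1,2}{
    \fill[black!13] (\q*\a-.3,2*\b-.3) rectangle (\q*\a+\q-.7,2*\b+1.3);}}
  \foreach \y in {0,...,5}{\draw (0,\y)--(\w,\y);}
  \foreach \x in {0,...,\w}{\foreach \y in {0,...,4}{
    \pgfmathtruncatemacro{\e}{(\q-2)*mod(\x+\y,2)}
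    \ifnum\e=0 \draw (\x,\y)--(\x,\y+1);\fi}}
  \foreach \x in {0,...,\w}{\foreach \y in {0,...,5}{
    \pgfmathtruncatemacro{\e}{mod(\x+\y,2)+mod(\x,\q)}
    \ifnum\e=0 \fill (\x,\y) circle (.19);
    \else \draw[fill=white] (\x,\y) circle (.12);\fi}}
 \end{scope}}
\end{tikzpicture}
\caption{Parts of $\Lambda_4$ and $\Lambda_3$. Hubs are black. The white
vertices of a shaded rectangle form a block.}\label{fig:hubs}
\end{figure}

\begin{lemma}\label{lem:lattice}
The lattice $\Lambda$ has the following properties.
\begin{enumerate}
\item[(L1)] Two distinct vertices have at most $d-2$ common neighbors.
\item[(L2)] Every odd vertex is adjacent to exactly $d-2$ hubs.
\item[(L3)] Every block $Q_{a,b}$ is connected, has three or five vertices, and
is joined by an edge to each of $Q_{a\pm1,b}$ and $Q_{a,b\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(L1) Two vertices of $\Lambda_4$ have at most two common neighbors. The
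$4$-cycles of $\Lambda_4$ are the unit squares, and each of them loses an edge
in $\Lambda_3$.

(L2) The neighbors of an odd vertex $(x,y)$ are even. If $d=4$, their first
coordinates are $x-1,x,x,x+1$, of which exactly two are divisible by $2$. If
$d=3$, they are $x-1,x,x+1$, of which exactly one is divisible by $3$.

(L3) The columns $qa+1,\ldots,qa+q-1$ contain no hub, and between any two
consecutive rows one of them has a vertical edge. So the part of $Q_{a,b}$ in
these columns is connected and is joined to $Q_{a,b+1}$. The only other vertex
of $Q_{a,b}$ is the odd one among $(qa,2b)$ and $(qa,2b+1)$. Its right neighbor
is in $Q_{a,b}$, and its left neighbor is in $Q_{a-1,b}$.
\end{proof}

\section{From Cliques to Embeddings}\label{sec:red}

Let $(H,k)$ be an instance of $\pClique$, with $k\ge1$ and $H$ nonempty. We
index the vertices of the sought clique by $\Z_k$, the integers modulo $k$.

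\begin{definition}\label{def:target}
Let $G$ be a graph in which each vertex $v$ has been given a \emph{scope}
$\sigma(v)\subseteq\Z_k$. The vertices of the graph $P(G)$ are the pairs
$(v,\alpha)$ with $v\in V(G)$ and $\alpha\colon\sigma(v)\to V(H)$ such that
\[
\alpha(i)\alpha(j)\in E(H)\qquad\text{for all distinct } i,j\in\sigma(v).
\]
Two vertices $(v,\alpha)$ and $(w,\beta)$ are adjacent if $vw\in E(G)$ and the
maps $\alpha,\beta$ agree on $\sigma(v)\cap\sigma(w)$. We say that $(v,\alpha)$
lies \emph{over} $v$.
\end{definition}

\begin{lemma}\label{lem:complete}
If $H$ has a clique of $k$ vertices, then $G$ embeds into $P(G)$.
\end{lemma}

\begin{proof}
Let $c\colon\Z_k\to V(H)$ enumerate the clique, and map $v$ to
$(v,c|_{\sigma(v)})$.
\end{proof}

We give scopes to the vertices of $\Lambda$ as follows:
\[
\sigma(v):=
\begin{cases}
\emptyset & \text{if $v$ is a hub},\\
\{a\bmod k,\ b\bmod k\} & \text{if $v$ is even and $v\in Q_{a,b}$},\\
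\bigcup_{w\in N(v)}\sigma(w) & \text{if $v$ is odd}.
\end{cases}
\]
An odd vertex has just two neighbors that are not hubs, by (L2), so every scope
has at most four elements. We shall use three more properties.
\begin{enumerate}
\item[(P1)] Exactly one vertex of $P(\Lambda)$ lies over each hub, since its
scope is empty.
\item[(P2)] If $v$ is odd, then a vertex $(v,\alpha)$ of $P(\Lambda)$ has
exactly $d$ neighbors, namely $(w,\alpha|_{\sigma(w)})$ for $w\in N(v)$. This
is because $\sigma(w)\subseteq\sigma(v)$.
\item[(P3)] If $v\in Q_{a,b}$, then $\sigma(v)$ contains the residues of $a$
and $b$. For odd $v$ this holds because, by (L3), $v$ has an even neighbor in
$Q_{a,b}$.
\end{enumerate}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:sound}
If a ball of radius $R:=10k+7$ embeds into $P(\Lambda)$, then $H$ has a clique
of $k$ vertices.
\end{proposition}

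\begin{proof}
Let $h$ be the embedding, and let $B_r$ be the set of vertices at distance at
most $r$ from the center of the ball. For $p\in B_R$, let $\varphi(p)$ be the
vertex of $\Lambda$ over which $h(p)$ lies. Then $\varphi$ sends edges to
edges. By (P1) and the injectivity of $h$,
\begin{equation}\label{eq:hub}
\text{every hub has at most one preimage under $\varphi$.}
\end{equation}

\step{1}{If $p\in B_{R-1}$ and $\varphi(p)$ is odd, then
$\varphi(N(p))=N(\varphi(p))$.}%
\textit{Proof.} The map $h$ sends the $d$ neighbors of $p$ to distinct
neighbors of $h(p)$. By (P2), $h(p)$ has only $d$ neighbors, one over each
vertex of $N(\varphi(p))$.\stepend

\step{2}{If $p\in B_{R-2}$ and $\varphi(p)$ is not a hub, then
$\varphi(N(p))=N(\varphi(p))$.}%
\textit{Proof.} By Claim~1 we may assume that $\varphi(p)$ is even. As
$\Lambda$ is regular, it suffices to show that $\varphi$ is injective on
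$N(p)$. Suppose that distinct $p',p''\in N(p)$ have the same image $w$. Then
$w$ is odd, so it is adjacent to $d-2$ hubs by (L2). By Claim~1
and~\eqref{eq:hub}, each of these hubs has a unique preimage, which is adjacent
to both $p'$ and $p''$. Counting $p$ as well, $p'$ and $p''$ have $d-1$ common
neighbors, contrary to (L1).\stepend

\medskip
No two hubs are adjacent, so there is a vertex $p_1\in B_1$ such that
$\varphi(p_1)$ is not a hub. Let $Q_{a_0,b_0}$ be the block of $\varphi(p_1)$.

\step{3}{If $|a-a_0|\le k$ and $|b-b_0|\le k$, then
$Q_{a,b}\subseteq\varphi(B_{R-2})$.}%
\textit{Proof.} Let $v\in Q_{a,b}$. By (L3), there is a path
$\varphi(p_1)=v_1,\ldots,v_\ell=v$ inside a union of at most $2k+1$ blocks. It
avoids the hubs, and $\ell\le5(2k+1)=R-2$. Applying Claim~2 repeatedly, we find
$p_i\in B_i$ with $\varphi(p_i)=v_i$ for $i=2,\ldots,\ell$.\stepend

\medskip
Let $U$ be the union of the blocks $Q_{a,b}$ with $a_0\le a<a_0+k$ and
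$b_0\le b<b_0+k$.

\step{4}{Every odd vertex $v\in U$ has exactly one preimage in $B_{R-1}$.}%
\textit{Proof.} By (L2), $v$ is adjacent to a hub $f$. Let
\[
Y:=\{p\in B_{R-1}\mid\varphi(p)\in N(f)\}.
\]
Each vertex of $N(f)$ is odd and within distance $2$ of $v$, so it lies in a
block whose indices differ by at most $1$ from those of the block of $v$. Hence
$\varphi$ maps $Y$ onto $N(f)$, by Claim~3. On the other hand, Claim~1
and~\eqref{eq:hub} show that all vertices of $Y$ are adjacent to the unique
preimage of $f$. So $|Y|\le d=|N(f)|$, and $\varphi$ is a bijection from $Y$ to
$N(f)$.\stepend

\medskip
We can now read off the clique. For each $v\in U$, use Claim~3 to choose
$p_v\in B_{R-2}$ with $\varphi(p_v)=v$, and write $h(p_v)=(v,\alpha_v)$. Let
$u,v\in U$ be adjacent, with $v$ odd. By Claim~2, some neighbor of $p_u$ is a
preimage of $v$, and by Claim~4 this neighbor is $p_v$. So $h(p_u)$ and
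$h(p_v)$ are adjacent, which means that $\alpha_u$ and $\alpha_v$ agree on
$\sigma(u)\cap\sigma(v)$.

For $i\in\Z_k$, let $X_i$ be the union of the blocks $Q_{a,b}\subseteq U$ with
$a\equiv i$ or $b\equiv i\pmod k$. These blocks form one column and one row of
a $k\times k$ array, so $X_i$ is connected by (L3). By (P3), $i\in\sigma(v)$
for all $v\in X_i$. Therefore $\alpha_v(i)$ has the same value $c_i$ for all
$v\in X_i$. For distinct $i,j\in\Z_k$, take a vertex $v$ in the block
$Q_{a,b}\subseteq U$ with $a\equiv i$ and $b\equiv j$. Then $v\in X_i\cap X_j$,
and so $c_ic_j=\alpha_v(i)\alpha_v(j)\in E(H)$. Thus the $c_i$ form a clique of
$k$ vertices.
\end{proof}

Since one ball is enough, we can allow patterns that lie in the lattice only
after some vertices are deleted. This takes care of the outer rows of a wall.

\begin{definition}\label{def:ample}
A class $\K$ is \emph{ample} for $\Lambda$ if for every $r$ there are $G\in\K$
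and $S\subseteq V(G)$ such that, after renaming vertices, $G\setminus S$ is a
subgraph of $\Lambda$ that contains more than $|S|$ vertex-disjoint balls of
radius $r$.
\end{definition}

\begin{theorem}\label{thm:ample}
If $\K$ is recursively enumerable and ample for $\Lambda$, then $\pEmb(\K)$ is
$\Wone$-hard.
\end{theorem}

\begin{proof}
We reduce from $\pClique$ (Theorem~\ref{thm:clique}). Given $(H,k)$, enumerate
all triples consisting of a graph $G\in\K$, a set $S\subseteq V(G)$, and an
injection $V(G)\setminus S\to\Z^2$, until one satisfies
Definition~\ref{def:ample} with $r=10k+7$. This search terminates and depends
on $k$ alone. Give the vertices of $G\setminus S$ their scopes in $\Lambda$,
give the vertices of $S$ the empty scope, and output $(G,P(G))$. The graph
$P(G)$ has at most $|V(G)|\cdot|V(H)|^4$ vertices, so the running time and the
new parameter are bounded as required.

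If $H$ has a clique of $k$ vertices, then $G$ embeds into $P(G)$ by
Lemma~\ref{lem:complete}. Conversely, let $h$ embed $G$ into $P(G)$. Only $|S|$
vertices of $P(G)$ lie over $S$. As $h$ is injective, the image of one of the
more than $|S|$ disjoint balls avoids them all. Deleting these vertices from
$P(G)$ leaves a subgraph of $P(\Lambda)$. So $H$ has a clique of $k$ vertices
by Proposition~\ref{prop:sound}.
\end{proof}

\section{Grids and Walls}\label{sec:gw}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ample}, it suffices to show that $\K$ is ample for
$\Lambda_4$ or for $\Lambda_3$. Given $r$, let $m:=2r+1$. In either lattice,
the subgraph induced by an $m\times m$ square of vertices contains a ball of
radius $r$.

In the case of grids, take an $(s\times t)$-grid in $\K$ with $s,t\ge m$, and
let $S:=\emptyset$.

In the case of walls, take an $(s\times t)$-wall $G\in\K$ with $s,t>2m^2$, and
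let $S$ consist of the $2s+2$ vertices of its outer rows. Then $G\setminus S$
is a subgraph of $\Lambda_3$, and it contains the subgraph induced by
$[2s+1]\times\{2,\ldots,t\}$. This rectangle contains
\[
\left\lfloor\frac{2s+1}{m}\right\rfloor\cdot
\left\lfloor\frac{t-1}{m}\right\rfloor
>\frac{s+1}{m}\cdot 2m=|S|
\]
disjoint $m\times m$ squares.
\end{proof}

\section{Conclusions}\label{sec:con}

The hardness of embedding grids and walls has a local cause: a ball of radius
$10k+7$ in the target already yields a clique of $k$ vertices. In particular,
the shape of the boundary plays no role. Theorem~\ref{thm:ample} applies
equally to the bipartite walls of graph minor theory, and to every recursively
enumerable class of subgraphs of $\Lambda_d$ that contain arbitrarily large
balls.

We have bypassed the general theorem of~\cite{CGL17} on rigid skeletons, and we
do not reprove it. Our counts need pattern vertices of full degree, so they do
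not apply to walls in which every edge is subdivided. It would be interesting
to find a local argument for these as well, as a step towards Grohe's
conjecture for patterns of bounded degree.

\end{document}
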